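\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Geometrization of Arbitrary Chiral Gauge Couplings\\[2mm]
within a Kaluza-Klein Theory}

\vspace{1cm}
{\bf Abstract}
\end{center}

We show that the gauge coupling of any multiplet of Weyl fermions, under any compact connected group, results from the Kaluza-Klein reduction of one free Majorana-Weyl spinor with its Levi-Civita connection. The massless fermions are exactly the assigned ones, and a gap separates them from all other fermionic modes. The internal space is not compact, but it is smooth and complete, with finite volume and bounded curvature. Its dimension depends only on the group.

We first solve the Dirac equation on a six-dimensional space with two cusps, whose zero modes are chiral under an isometry. We then fibre this space over a projective manifold which encodes the multiplet, remove the superfluous isometries and reduce the action. The Standard Model fermions, with any number of families, are a particular case. The internal geometry is prescribed; we do not derive it from the Einstein equations.

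\section{PRELIMINARY STATEMENTS}

Kaluza and Klein \cite{KK} read the electromagnetic potential as part of a higher-dimensional metric, and their idea extends to any compact group of internal isometries \cite{KC}. It is harder to obtain the charged fermions from geometry alone. Montani \cite{M04} derived the minimal coupling from a free spinor on a homogeneous internal space. He postulated a phase dependence on the internal coordinates, and cancelled an unwanted mass term by choosing the internal spinor connection. In his scheme the internal translations induce the gauge transformations only for Abelian groups, and chirality is left aside.

The harmonic expansion \cite{SS82,W81} dispenses with the phase ansatz. The massless fermions are then the zero modes of the internal Dirac operator, so they can no longer be chosen at will. On a closed manifold there are none if the scalar curvature is positive \cite{L63}. Moreover, Witten \cite{W83} deduced from the Atiyah-Hirzebruch theorem \cite{AH70} that they are never chiral under the connected isometry group.

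Several ways around this obstruction are known.
\begin{itemize}
\item One may add elementary gauge fields with a topologically non-trivial background \cite{RSS83}. Krasnov \cite{K26} recently obtained one Standard Model family on a complete manifold of infinite volume, using several twisting line bundles.
\item One may admit orbifold singularities \cite{DHVW}.
\item Baptista \cite{B25,B26} keeps a closed manifold and uses vector fields which are not Killing. The chirally coupled gauge bosons are then massive.
\item Wetterich \cite{We84} proposed non-compact spaces of finite volume. This is the work closest to ours. In the explicit models known to us \cite{We85,SW03}, the internal space is a surface of revolution and the chirality is due to singular points at finite distance. Unlike ours, those models solve gravitational field equations.
\end{itemize}

Our aim is to show that, once compactness is given up, no restriction on the multiplet remains, and that neither singularities nor elementary gauge fields are needed. Throughout, $D$ is the untwisted Dirac operator of the Levi-Civita connection, $D^\pm$ are its chiral parts, and kernels are taken in $L^2$.

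\medskip
\noindent{\bf Theorem.} {\it Let $G$ be a compact connected Lie group and $W$ a finite-dimensional complex representation of $G$. Let
\begin{equation}
n\equiv 6 \pmod 8 ,\qquad n\ \ge\ \dim G+\operatorname{rank}G+8 .
\label{dim}
\end{equation}
There is a connected Riemannian spin manifold $K$ of dimension $n$, without boundary, with an effective isometric action of $G$ which lifts to the spinors, such that:
\begin{enumerate}
\item[(i)] $K$ is complete and has finite volume, and its curvature is bounded together with each of its covariant derivatives;
\item[(ii)] the Killing fields of $K$ are exactly the generators of $G$, and they are bounded;
\item[(iii)] $\ker D^+\cong W$ and $\ker D^-\cong\overline W$ as representations of $G$;
\item[(iv)] zero is an isolated point of the spectrum of the scalar Laplacian, and the non-zero spectrum of $D$ is bounded away from zero;
\item[(v)] the action of a free Majorana-Weyl spinor in $4+n$ dimensions, restricted to the zero modes, is that of a left-handed Weyl field in $W$, minimally coupled, with no mass term and no Pauli term.
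\end{enumerate}
If the curvature bounds in (i) are dropped, both spectra can also be made discrete.}
\medskip

Sections 2 and 3 recall the four-dimensional theory and the splitting of the Dirac operator. Section 4, the main step, constructs a chiral space with a $U(1)$ isometry. Section 5 encodes $W$ in a line bundle, and Section 6 combines the two into $K$. Section 7 performs the dimensional reduction, and Section 8 states the limits of the result.

\section{CHIRAL GAUGE THEORIES}

Let $\mathcal V^4$ be a spin spacetime of signature $(-,+,+,+)$. Let $T_a$ be the anti-Hermitian generators of $G$ on $W$, with $[T_a,T_b]=f_{ab}^cT_c$. We write all fermions as left-handed fields $\psi^r$ with values in $W$. Their action is
\begin{equation}
S_W=\int_{\mathcal V^4}\sqrt{-g}\,d^4x\;\bar\psi^r\,i\gamma^\mu
\left(\delta_{rs}\nabla_\mu+A^a_\mu (T_a)_{rs}\right)\psi^s .
\label{SW}
\end{equation}
It is invariant under
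\begin{equation}
\psi\to U\psi,\qquad A\to UAU^{-1}-dU\,U^{-1},\qquad U=U(x)\in G ,
\label{gauge}
\end{equation}
and the field strength is $F=dA+\frac12[A,A]$. The theory is chiral when $W\not\cong\overline W$.

In $4+n$ Lorentzian dimensions with $n\equiv6\pmod 8$, the Majorana and Weyl conditions are compatible \cite{We83}. Charge conjugation factorizes as $C=C_4\otimes C_K$, and each factor reverses the corresponding chirality. The antilinear map $C_K$ commutes with the isometries and, up to a sign, with $D$. A Majorana-Weyl spinor has the form
\begin{equation}
\Psi=\Psi_L+C\Psi_L ,
\label{MW}
\end{equation}
where $\Psi_L$ is left-handed on $\mathcal V^4$, has positive chirality on $K$, and is otherwise arbitrary. The massless left-handed fields therefore transform as $\ker D^+$.

\section{KALUZA-KLEIN SPLITTING}

We use Clifford multiplication with $c(v)^2=-g(v,v)$. For an orthonormal frame $e_i$, put $c_i=c(e_i)$ and $C_{ijk}=g([e_i,e_j],e_k)$. The Koszul formula gives
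\begin{equation}
D=\sum_i c_i\left(e_i+\tfrac12\operatorname{div}e_i\right)
+\frac18\sum_{i,j,k\ {\rm distinct}}C_{ijk}\,c_ic_jc_k .
\label{frame}
\end{equation}
In Lorentzian signature the same formula holds with raised indices.

Let a compact group act isometrically on a spin manifold $\Sigma$ and on its spinors, with Killing fields $\xi_a$. Consider a bundle with fibre $\Sigma$ and connection $A^a$ over a base with frame $e_\mu$. The Kaluza-Klein metric is the one in which the fields
\[
E_\mu=e_\mu-A^a_\mu\xi_a ,
\]
together with an orthonormal frame $v_j$ of $\Sigma$, are orthonormal. The volume form is locally the product one. The only mixed structure functions are
\[
C_{\mu\nu j}=-F^a_{\mu\nu}\,g(\xi_a,v_j),\qquad
C_{\mu jk}=-C_{j\mu k}=-A^a_\mu\, g([\xi_a,v_j],v_k).
\]
The latter is antisymmetric in $j,k$, because $\xi_a$ is Killing. Substitution in (\ref{frame}) gives the known splitting (see for instance \cite{B25})
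\begin{equation}
\mathcal D=\underbrace{c^\mu\left(\nabla_\mu+A^a_\mu T_a\right)}_{\textstyle D^A}
\;+\;D_\Sigma\;-\;\frac18F^a_{\mu\nu}\,c^\mu c^\nu c(\xi_a).
\label{split}
\end{equation}
Here
\[
T_a=-\xi_a-\tfrac14\sum_{j,k} g([\xi_a,v_j],v_k)\,c_jc_k
\]
generates the action of the group on the spinors of $\Sigma$. It commutes with $D_\Sigma$, while $c^\mu$ anticommutes with $D_\Sigma$. Hence $D^A$ and $D_\Sigma$ anticommute. The last term of (\ref{split}) is the Pauli term.

We shall use two standard facts about complete manifolds. First, $D$ is essentially self-adjoint on compactly supported smooth spinors \cite{C73}. Second, if $\|D\phi\|\ge m\|\phi\|$ for all such $\phi$ supported outside some compact set, then $D$ has no essential spectrum in $(-m,m)$. This is the decomposition principle \cite{DP}, and it applies to the Laplacian as well.

We also need a criterion for the persistence of zero modes. Let $G\times\mathbb Z_4$ act unitarily on the spinors, preserving chirality. Call an invariant, self-adjoint, chirality-reversing operator {\it protected} if
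\begin{itemize}
\item its kernel is finite-dimensional and its non-zero spectrum is bounded away from zero;
\item the generator of $\mathbb Z_4$ acts as $+i$ on its positive zero modes and as $-i$ on its negative ones.
\end{itemize}
Let $D_0$ be protected, with no non-zero spectrum in $(-2\delta,2\delta)$. Let $D_t$, $0\le t\le1$, be a family of invariant, self-adjoint, chirality-reversing operators, continuous in the norm resolvent sense. Suppose that $\pm\delta$ never lies in the spectrum.

The spectral projections on $(-\delta,\delta)$ are then norm continuous, and they commute with the group and with the chirality. Their ranges are therefore isomorphic as graded representations. On such a range $D_t$ must vanish, since it commutes with $\mathbb Z_4$ and exchanges two subspaces of different charge. We conclude that
\begin{quote}
{\bf (P)} $D_1$ is protected, and its chiral kernels are isomorphic to those of $D_0$ as representations of $G$.
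\end{quote}

\section{A CHIRAL SPACE WITH TWO CUSPS}

Hitchin \cite{H74} found that a doublet of Dirac eigenvalues crosses zero when the Hopf fibre of $S^3$ is stretched by a factor $4$. We let the stretching vary along a line, so that it acts as the mass of a domain wall \cite{JR76}. The index associated with this crossing was studied, with boundary conditions, in \cite{CMV}; for equivariant index theory with cusps see \cite{HW21}. We then add a shrinking torus, which makes the volume finite. Finally we correlate chirality with charge by a $\mathbb Z_3$ projection. This last device comes from orbifold models \cite{DHVW}, but here the group acts freely.

Let $X_1,X_2,X_3$ be left-invariant fields on $S^3=SU(2)$, with $[X_1,X_2]=2X_3$ and cyclically, and let $\theta_j$ be the dual forms. Let $T^2$ be a flat hexagonal torus with coordinates $y^4,y^5$, so small that every non-zero momentum has $|p|\ge1$. On $\widetilde Z=\mathbb R\times S^3\times T^2$ take
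\begin{equation}
ds^2=dr^2+\theta_1^2+\theta_2^2+\ell^2\theta_3^2+f^2\left((dy^4)^2+(dy^5)^2\right),
\label{Z}
\end{equation}
\[
\ell=4+\tanh\frac r4,\qquad f=\frac1{\cosh(r/4)} .
\]
The frame
\[
(e_0,\dots,e_5)=(\partial_r,\ X_1,\ X_2,\ X_3/\ell,\ \partial_4/f,\ \partial_5/f)
\]
defines a spin structure, periodic on the torus. The structure functions with distinct indices are $C_{123}=2\ell$ and $C_{231}=C_{312}=2/\ell$. The only non-zero divergence is $\operatorname{div}e_0=(\log \ell f^2)'$.

On $\mathbb C^4\otimes\mathbb C^2$ we choose
\[
c_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\otimes1,\qquad
c_j=\begin{pmatrix}0&i\sigma_j\\i\sigma_j&0\end{pmatrix}\otimes1\quad(j=1,2,3),\qquad
c_{4,5}=\hat\gamma\otimes i\sigma_{1,2},
\]
where $\hat\gamma=\operatorname{diag}(1,1,-1,-1)$. The chirality is $\hat\gamma\otimes\sigma_3$. Multiplying the spinors by $(\ell f^2)^{1/2}$ makes the measure independent of $r$, and (\ref{frame}) becomes
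\begin{equation}
D=D_{(4)}+f^{-1}D_{(2)},\qquad
D_{(4)}=\begin{pmatrix}0&-\partial_r+\mathcal B\\ \partial_r+\mathcal B&0\end{pmatrix},\qquad
D_{(2)}=c_4\partial_4+c_5\partial_5 .
\label{DZ}
\end{equation}

To describe $\mathcal B$, expand the functions on $SU(2)$ as $\bigoplus_sV_s\otimes V_s$, where $V_s$ has spin $s$. Left translations act on the first factor. On the second, $X_j=-2iJ_j$, with $J_j$ the angular momenta. Then
\begin{equation}
\mathcal B=\frac\ell2+H+\frac2\ell\,\sigma_3M,\qquad
H=2(\sigma_1J_1+\sigma_2J_2),\qquad M=J_3+\frac{\sigma_3}2 .
\label{B}
\end{equation}
The operator $H$ commutes with $M$ and anticommutes with $\sigma_3$, and $H^2=(2s+1)^2-4M^2$. Therefore
\begin{equation}
\left(\mathcal B-\frac\ell2\right)^2=(2s+1)^2-4M^2+\frac{4M^2}{\ell^2},
\label{B2}
\end{equation}
in agreement with \cite{H74}.

We keep only half-integer $s$, since the other spinors will be projected out. They split into three orthogonal sectors, each invariant under $D$. The estimates below are made on compactly supported smooth spinors.

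\medskip
{\it Non-zero torus momentum.} Since $D_{(4)}$ and $D_{(2)}$ anticommute,
\[
D^2=D_{(4)}^2+f^{-2}|p|^2+(1/f)'\,c_0D_{(2)} .
\]
We have $|(1/f)'|\le 1/(4f)$ and $|p|/f\ge1$. Hence
\[
D^2\ \ge\ \frac{|p|^2}{f^2}-\frac{|p|}{4f}\ \ge\ \frac34 .
\]

{\it The doublet.} Take $p=0$, $s=\frac12$, $M=0$ and $H=-2$. This subspace does not depend on $r$, and on it $\mathcal B$ is the number
\[
a=\frac\ell2-2=\frac12\tanh\frac r4 .
\]
We find
\[
(\partial_r+a)(-\partial_r+a)
=-\partial_r^2+\frac14\tanh^2\frac r4+\frac1{8\cosh^2(r/4)}\ \ge\ \frac18 .
\]
The product in the opposite order has the same non-zero spectrum. Its kernel is spanned by $\cosh^{-2}(r/4)$. Thus $D^2\ge\frac18$ in this sector, apart from four zero modes
\begin{equation}
\cosh^{-2}(r/4)\;\eta\otimes\epsilon .
\label{four}
\end{equation}
Here $\eta$ belongs to a doublet of the left $SU(2)$ with $\hat\gamma=+1$, and $\epsilon\in\mathbb C^2$ is a constant spinor on the torus.

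\medskip
{\it The remaining modes with $p=0$.} Recall that $3<\ell<5$. There are three cases.
\begin{itemize}
\item If $|M|=s+\frac12$, then $H=0$ and $\sigma_3M=|M|$, so $\mathcal B>\frac32$.
\item If $s=\frac12$, $M=0$ and $H=2$, then $\mathcal B>\frac72$.
\item If $s\ge\frac32$ and $|M|\le s-\frac12$, the right side of (\ref{B2}) is at least $8s\ge12$. Hence $|\mathcal B|\ge\sqrt{12}-\frac52$.
\end{itemize}
In all cases $|\mathcal B|\ge0.9$. Equation (\ref{B2}) also gives, at fixed $r$,
\[
\left\|\tfrac2\ell\sigma_3M\chi\right\|\le\|\mathcal B\chi\|+\tfrac\ell2\|\chi\| .
\]
Now $\mathcal B'=\ell'(\frac12-2\sigma_3M/\ell^2)$ with $0<\ell'\le\frac14$, so that
\[
\|\mathcal B'\chi\|\le\tfrac14\left(\|\chi\|+\tfrac13\|\mathcal B\chi\|\right),\qquad
|\langle\chi,\mathcal B'\chi\rangle|
\le\tfrac14\left(\tfrac1{0.81}+\tfrac1{2.7}\right)\|\mathcal B\chi\|^2
\le\tfrac12\|\mathcal B\chi\|^2 .
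\]
Integrating over $r$, we obtain
\[
\|(\pm\partial_r+\mathcal B)\chi\|^2
=\|\partial_r\chi\|^2+\|\mathcal B\chi\|^2\mp\langle\chi,\mathcal B'\chi\rangle
\ \ge\ 0.4\,\|\chi\|^2 .
\]

We now take the quotient. For $|z|=1$, let $\tau(z)$ be the left translation by $\operatorname{diag}(z,\bar z)$. It preserves the frame, and so acts on the spinors. The doublet has a basis $\eta_\pm$ with $\tau(z)\eta_\pm=z^{\pm1}\eta_\pm$.

Put $\omega=e^{2\pi i/3}$. The rotation of the hexagonal torus by $2\pi/3$ has a unique lift $R$ of order three to the spinors. On the constant spinors $\epsilon_\pm$ with $\sigma_3=\pm1$, its eigenvalues are the two numbers $-e^{\pm i\pi/3}$. Choosing the sense of the rotation, we have $R\epsilon_\pm=\omega^{\mp1}\epsilon_\pm$.

Let $\Gamma\cong\mathbb Z_6$ be generated by
\[
-\tau(-1)\qquad\text{and}\qquad\tau(\omega)R ,
\]
where the overall minus sign acts on the spinors only. On $S^3$ this group acts by left translations through six distinct elements, hence freely. So
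\[
Z=\widetilde Z/\Gamma
\]
is a smooth spin manifold, whose spinors are the $\Gamma$-invariant spinors of $\widetilde Z$. The first generator selects half-integer $s$. Among the modes (\ref{four}), the second selects $\eta_+\otimes\epsilon_+$ and $\eta_-\otimes\epsilon_-$.

We have proved that {\it the Dirac operator of $Z$ has exactly two zero modes $\zeta_\pm$, of chirality $\pm1$, and that}
\begin{equation}
\tau(z)\,\zeta_\pm=z^{\pm1}\zeta_\pm,\qquad
D_Z^2\ge\tfrac18\ \ \text{on the orthogonal complement of }\zeta_\pm .
\label{seed}
\end{equation}

The element $\tau(-1)$ is the identity on $Z$ and equals $-1$ on its spinors. The element $\tau(i)$ acts freely on $Z$, because $i$ is not a sixth root of unity.

The function $r$ is proper and $|dr|=1$, so $Z$ is complete. Its volume is proportional to $\int\ell f^2dr<\infty$. All structure functions of the frame are bounded, together with their derivatives along the frame. The same is true of the components of the Killing field $\xi$ which generates $\tau$.

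\section{ENCODING THE MULTIPLET}

Put $k=(n-6)/2$, which is a multiple of $4$. We construct a connected projective manifold $X$ of complex dimension $k$, with a holomorphic action of $G$ which is free on a non-empty open set. It will carry an equivariant holomorphic line bundle $\mathcal L$ such that
\begin{equation}
H^1(X,\mathcal L)\cong W,\qquad H^j(X,\mathcal L)=0\quad(j\ne1).
\label{coh}
\end{equation}

Let $T\subset G$ be a maximal torus, of dimension $\rho$, and let $B\supset T$ be a Borel subgroup of $G_{\mathbb C}$. Decompose $W=W_1\oplus\dots\oplus W_q$ into irreducible representations, repetitions being allowed. By the Borel-Weil-Bott theorem \cite{B57}, there are characters $\lambda_j$ of $B$ such that the line bundle $G_{\mathbb C}\times_B\mathbb C_{\lambda_j}$ on $G_{\mathbb C}/B$ has $H^0\cong W_j$ and no higher cohomology.

Set
\[
d=k-1-\tfrac12(\dim G-\rho).
\]
Condition (\ref{dim}) gives $d\ge\rho$. It also gives $d\ge2$, since for $\rho\le1$ we have $\dim G-\rho\le2$ and $n\ge14$.

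We first build a smooth projective toric variety $Y$ for the torus $T\times U(1)^{d-\rho}$; see \cite{F93} for the facts used. Starting from $\mathbb{CP}^d$, blow up fixed points until the fan has at least $q$ maximal cones, and select $q$ of them. In each selected cone, with generators $v_1,\dots,v_d$, perform $d$ further blow-ups. At the $i$-th step, blow up the fixed point of the current cone, and pass to the subcone in which $v_i$ is replaced by the sum of the current generators. All generators of the final cone lie in the interior of the initial one. We thus obtain fixed points $o_1,\dots,o_q$ of $Y$, no two of which lie on the same invariant prime divisor.

For such a divisor $\Delta$, the fibre of $\mathcal O(\Delta)$ at $o_j$ carries the character of the normal line if $o_j\in\Delta$, and the trivial character otherwise. The $d$ normal characters at $o_j$ form a basis of the character lattice. A suitable integral combination of the divisors therefore gives an equivariant line bundle $\mathcal M$ on $Y$, whose fibre at $o_j$ carries the character $\lambda_j$ of $T$, for every $j$.

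Let $B$ act on $Y$ and $\mathcal M$ through $B\to T_{\mathbb C}$, and define
\[
X_1=(G_{\mathbb C}\times_BY)\times\mathbb{CP}^1,\qquad
\mathcal L_1=(G_{\mathbb C}\times_B\mathcal M)\boxtimes\mathcal O(-1),
\]
with the trivial action of $G$ on the second factors. The manifold $X_1$ is projective, of dimension $k$. Since $G_{\mathbb C}\times_BY=G\times_TY$, the group $G$ acts freely over the open torus orbit of $Y$. By the K\"unneth formula, all the cohomology of $\mathcal L_1$ vanishes, because that of $\mathcal O(-1)$ does.

The invariant submanifold
\[
S=\bigsqcup_{j=1}^q\,(G_{\mathbb C}\times_B\{o_j\})\times\{0\}
\]
is a disjoint union of flag manifolds. By construction, $\mathcal L_1|_S$ has $H^0\cong W$ and no higher cohomology.

Let $\pi:X\to X_1$ be the blow-up along $S$, with exceptional divisor $E$, and put $\mathcal L=\pi^*\mathcal L_1\otimes\mathcal O(-E)$. For a smooth centre, $\pi_*\mathcal O(-E)$ is the ideal sheaf $\mathcal I_S$, and the higher direct images vanish. The exact sequence
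\[
0\to\mathcal L_1\otimes\mathcal I_S\to\mathcal L_1\to\mathcal L_1|_S\to0
\]
then gives equivariant isomorphisms
\[
H^j(X,\mathcal L)\cong H^j(X_1,\mathcal L_1\otimes\mathcal I_S)\cong H^{j-1}(S,\mathcal L_1|_S).
\]
This proves (\ref{coh}).

By averaging, choose an invariant K\"ahler metric $g_X$ and an invariant Hermitian metric on $\mathcal L$. They determine an equivariant ${\rm Spin}^c$ structure $Q\to X$, with an invariant connection and spinor bundle $\Lambda^{0,*}\otimes\mathcal L$. Its Dirac operator is $\sqrt2(\bar\partial+\bar\partial^*)$ \cite{H74}. By Hodge theory, {\it the kernel of this operator is $W$, and it lies entirely in the odd chirality.}

\section{THE INTERNAL SPACE}

The group ${\rm Spin}^c(2k)=({\rm Spin}(2k)\times U(1))/\{\pm1\}$ acts on $Z$ through $\tau$, because $\tau(-1)$ is the identity on $Z$. Define
\begin{equation}
K=Q\times_{{\rm Spin}^c(2k)}Z .
\label{K}
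\end{equation}
It is connected, of dimension $2k+6=n$. We give it the Kaluza-Klein metric determined by $L^2g_X$, by (\ref{Z}) and by the $U(1)$ part $A$ of the connection on $Q$. The constant $L$ will be taken large. Thus $A$ is now a part of the metric of $K$.

The manifold $K$ is spin even when $X$ is not. Indeed, let $\Delta_{2k}$ be the spinor module of ${\rm Spin}(2k)$ and $S_Z$ the spinor bundle of $Z$. The element $(-1,-1)$ acts trivially on $\Delta_{2k}\otimes S_Z$, since $\tau(-1)=-1$ on $S_Z$. The same cancellation of signs defines the spin structure, whose spinor bundle is
\[
Q\times_{{\rm Spin}^c(2k)}(\Delta_{2k}\otimes S_Z).
\]
The group $G$ acts on $K$ and on this bundle through its action on $Q$. It commutes with the fibrewise action of $\tau$. We take $\tau(i)$ as the generator of $\mathbb Z_4$.

The function $r$ is again proper, with $|dr|=1$, and the volume of $K$ is finite. Cover $X$ by finitely many relatively compact charts. In each of them the structure functions of the frame $(E_\mu,v_j)$ of Section 3 are bounded, with all their frame derivatives. Hence so is the curvature. Each generator of $G$ is locally a vector field on $X$ plus a function on $X$ times $\xi$, so it is bounded. This proves (i) and the boundedness in (ii).

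For the scalar Laplacian, note that $\operatorname{div}\partial_r\to\mp\frac12$ as $r\to\pm\infty$. If a real function $u$ has compact support far along either end, then
\begin{equation}
\tfrac14\|u\|^2\le\left|\int u^2\operatorname{div}\partial_r\right|
=2\left|\int u\,\partial_ru\right|\le2\|u\|\,\|\nabla u\| .
\label{scalar}
\end{equation}
The essential spectrum is thus bounded away from zero. The kernel consists of the constants, so the scalar part of (iv) holds.

We turn to the Dirac operator, using an adiabatic argument of the kind familiar from \cite{BC89}. By (\ref{split}),
\[
D=D_0+L^{-2}\mathcal F,\qquad D_0=L^{-1}D^A+D_Z .
\]
The operators $D^A$ and $\mathcal F$ do not depend on $L$. The Pauli term $\mathcal F$ is bounded and symmetric, because $X$ is compact and $\xi$ is bounded.

Let $\Pi$ be the fibrewise projection on the span of $\zeta_\pm$. It commutes with $D^A$. By (\ref{seed}), the restriction of $D^A$ to $\Delta_{2k}\otimes\zeta_+$ is the ${\rm Spin}^c$ Dirac operator of Section 5. Its restriction to $\Delta_{2k}\otimes\zeta_-$ is the complex conjugate operator. Since $2k\equiv0\pmod8$, conjugation preserves the chirality on $X$. The kernel of $D^A$ in the range of $\Pi$ is therefore $W\oplus\overline W$. The two summands have opposite total chirality, and $\tau(i)$ acts on them as $+i$ and $-i$. We orient $K$ so that $W$ is the positive one.

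Let $\Pi_0$ be the projection on this kernel. Let $\kappa>0$ be the smallest modulus of a non-zero eigenvalue of the ${\rm Spin}^c$ operator on the closed manifold $X$. Since $D^A$ and $D_Z$ anticommute, a compactly supported smooth spinor satisfies
\begin{align*}
\|D_0\phi\|^2&=L^{-2}\|D^A\phi\|^2+\|D_Z\phi\|^2\\
&\ge L^{-2}\kappa^2\|(\Pi-\Pi_0)\phi\|^2+\tfrac18\|(1-\Pi)\phi\|^2 .
\end{align*}
For $L\ge\sqrt8\,\kappa$, it follows that $D_0$ is protected, with kernel $W\oplus\overline W$ and gap at least $\kappa/L$. Choose $L$ so large that also $L^{-2}\|\mathcal F\|<\kappa/(2L)$. Then (P) applies to $D_0+tL^{-2}\mathcal F$ with $\delta=\kappa/(2L)$. Hence $D$ is protected, and (iii) and (iv) hold.

It remains to eliminate the Killing fields which do not belong to $G$, for they would give additional gauge bosons. That symmetry can be broken to a prescribed compact group is classical \cite{SZ87}. We need to do it by a perturbation which is small in $C^1$ and which respects $\mathbb Z_4$.

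The group $G\times\mathbb Z_4$ acts on $K$ through $G\times\mathbb Z_2$. This action is free near any point lying over the free set of $X$. Fix such a point $o$ with $r(o)=0$. Near its orbit choose invariant transverse coordinates $x^\alpha$, which vanish on the orbit and have orthonormal differentials at $o$. There are $n-\dim G\ge8$ of them. Invariant tensors can be assigned arbitrary values at $o$.

First add to the metric the tensor
\[
\frac12\sum_{\alpha=1}^3(x^\alpha)^2\,b_\alpha ,
\]
where the $b_\alpha$ are invariant symmetric tensors with $b_\alpha(\nabla x^\alpha,\cdot)=0$ at $o$. The 1-jet of the metric at $o$ is unchanged. So the Ricci tensor at $o$ changes by exactly
\[
-\frac12\sum_{\alpha=1}^3\left(b_\alpha+(\operatorname{tr}b_\alpha)\,dx^\alpha\otimes dx^\alpha\right).
\]
Complete $dx^1,dx^2,dx^3$ to an orthonormal coframe $e^i$ at $o$. These changes include every symmetric product $e^ie^j$ with $i\ne j$, and every $(e^i)^2+(e^\alpha)^2$ with $\alpha\le3$ and $i\neq\alpha$. Such tensors span all symmetric tensors. We can thus make the eigenvalues of ${\rm Ric}(o)$ distinct.

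Next multiply the metric by $e^{2u}$, where $u(x)$ is a polynomial with only cubic and quartic terms. This leaves ${\rm Ric}(o)$ unchanged. It changes the scalar curvature by
\[
-2(n-1)\nabla^2u+O(|x|^3).
\]
The flat Laplacian maps the homogeneous polynomials of degree $j+2$ onto those of degree $j$. Choosing first the cubic and then the quartic part of $u$, we can arrange that the new scalar curvature is
\begin{equation}
R_K=R_K(o)+|x|^2+O(|x|^3).
\label{Rs}
\end{equation}

The total change of the metric is invariant and $O(|x|^2)$. Cut it off smoothly at distance $\varepsilon$ from the orbit. We obtain an invariant tensor $h$, supported in $|r|<1$, with $\|h\|_{C^1}=O(\varepsilon)$. The curvature near $o$ is not affected by the cutoff.

Let $v$ be a Killing field of $g+h$. It preserves the scalar curvature, so $v(o)$ lies in the kernel of the Hessian of (\ref{Rs}). That is, $v(o)$ is tangent to the orbit. After subtracting a generator of $G$, we have $v(o)=0$. Then $\nabla v(o)$ is antisymmetric and commutes with ${\rm Ric}(o)$, whose eigenvalues are distinct. Hence $\nabla v(o)=0$, and $v$ vanishes identically because $K$ is connected. This proves (ii).

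Finally, identify the spinors of $g+th$ with those of $g$ through the frames $(1+th)^{-1/2}e_i$ \cite{BG92}, and rescale them by the square root of the ratio of the volume elements. This identification is unitary and equivariant, and it preserves chirality. By (\ref{frame}), the Dirac operator becomes $D+N_t$, where $N_t$ is of first order, is supported in $|r|\le1$, and has coefficients $O(\varepsilon)$ which depend continuously on $t$. The elliptic estimate for $D$ gives
\[
\|N_t\phi\|\le{\rm const}\cdot\varepsilon\,(\|D\phi\|+\|\phi\|).
\]
For small $\varepsilon$ the family is therefore norm resolvent continuous and keeps a gap, and (P) applies once more. A compactly supported change does not affect (i) or the estimate (\ref{scalar}). Thus {\it the manifold $K$ with the metric $g+h$ has the properties (i)--(iv), and its Dirac operator is protected.} From now on $g$ denotes this metric.

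\section{GEOMETRIZATION OF THE CHIRAL COUPLING}

Let $A^a_\mu$ be an arbitrary $G$-connection on $\mathcal V^4$, and give the associated bundle with fibre $K$ its Kaluza-Klein metric. The only matter field is a Majorana-Weyl spinor, with the free action
\begin{equation}
S=\frac12\int d{\rm vol}_{4+n}\;\bar\Psi\,i\mathcal D\Psi .
\label{S}
\end{equation}
With $c^\mu=\gamma^\mu\otimes1$ and internal Clifford multiplication $\gamma_5\otimes c$, the splitting (\ref{split}) reads
\begin{equation}
\mathcal D=\gamma^\mu\left(\nabla_\mu+A^a_\mu T_a\right)+\gamma_5D
-\frac18F^a_{\mu\nu}\gamma^\mu\gamma^\nu\gamma_5\,c(\xi_a).
\label{D4}
\end{equation}
The four-dimensional masses are the spectral values of $|D|$. By (iv), everything except the zero modes lies above a positive threshold.

Let $\chi_r$ be an orthonormal basis of $\ker D^+$, and insert
\[
\Psi_L=\sum_r\psi^r(x)\otimes\chi_r
\]
in (\ref{MW}). We integrate the three terms of (\ref{D4}) over $K$.

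The kernel is invariant under $G$, so $T_a\chi_s=\sum_r\chi_r(T_a)_{rs}$. By (iii), these matrices are the generators of $W$. The first term of (\ref{D4}) therefore gives (\ref{SW}). The contributions of $\Psi_L$ and $C\Psi_L$ are equal, and they cancel the factor $\frac12$.

The second term vanishes on the zero modes.

The third term reverses the internal chirality. It involves only the integrals
\[
\langle C_K\chi_r,\;c(\xi_a)\chi_s\rangle
\]
and their conjugates, which converge because $\xi_a$ is bounded. The unitary operator $\tau(i)$ commutes with $G$, and hence with $c(\xi_a)$. It acts as $+i$ on $\chi_s$ and as $-i$ on $C_K\chi_r\in\ker D^-$. So all these integrals vanish.

We conclude that, on the zero modes,
\begin{equation}
S=S_W ,
\end{equation}
which is (v). Moreover, the change of internal coordinates $y\to U(x)y$ maps the space of zero modes to itself. It acts on $\psi$ and $A$ exactly as in (\ref{gauge}), whether or not $G$ is Abelian.

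The bosonic action is finite as well. The scalar curvature of the Kaluza-Klein metric is \cite{KC}
\[
R_4+R_K-\tfrac14\,g(\xi_a,\xi_b)F^a_{\mu\nu}F^{b\,\mu\nu}.
\]
Its integral over $K$ is
\[
{\rm Vol}(K)\,R_4+\int_KR_K-\frac14I_{ab}F^a_{\mu\nu}F^{b\,\mu\nu},\qquad
I_{ab}=\int_Kg(\xi_a,\xi_b).
\]
By (i) and (ii) all coefficients converge, and $I_{ab}$ is invariant and positive definite. Newton's constant and the gauge couplings are thus finite and non-zero.

For the Standard Model, $G=S(U(3)\times U(2))$ has dimension $12$ and rank $4$. Condition (\ref{dim}) allows $n=30$. This dimension suffices for any number of families, with or without right-handed neutrinos, and with no further massless fermion.

It remains to prove the last sentence of the Theorem. Let $w(r)\ge1$ be smooth, equal to $1$ for $|r|\le1$ and to $|r|$ for $|r|\ge2$. The metric $w^{-2}g$ is complete and has finite volume. Property (ii) persists, since the metric near $o$ is unchanged. The scalar curvature grows at most polynomially in $r$, so it stays integrable. By conformal covariance \cite{H74}, the new Dirac operator is unitarily equivalent to
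\[
\widehat D\phi=w^{1/2}D(w^{1/2}\phi)=D(w\phi)-\tfrac12c(dw)\phi .
\]

Since $D$ has a gap and a finite-dimensional kernel, there are $m>0$ and $r_0\ge2$ such that $\|D\phi\|\ge m\|\phi\|$ for $\phi$ compactly supported in $|r|>r_0$. For support in $|r|>r_1\ge r_0$ this gives
\[
\|\widehat D\phi\|\ge\left(mr_1-\tfrac12\right)\|\phi\| .
\]
Letting $r_1\to\infty$, we see that the spectrum of $\widehat D$ is discrete. The same holds for the scalar Laplacian. Indeed the new unit radial field $w\partial_r$ has divergence $w\operatorname{div}\partial_r-(n-1)w'$, whose modulus tends to infinity, so the constant $\frac14$ in (\ref{scalar}) can be made arbitrarily large.

The zero modes correspond to one another. If $\chi\in\ker D$, then $w^{-1/2}\chi\in\ker\widehat D$. Conversely, let $\phi\in\ker\widehat D$ and put $\chi=w^{1/2}\phi$, so that $D\chi=0$. Let $\vartheta(|r|)$ vanish up to $r_0+1$, rise linearly to $1$ at $r_0+2$, and fall linearly to $0$ between $r_1$ and $2r_1$. Then
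\[
m^2\|\vartheta\chi\|^2\le\|c(d\vartheta)\chi\|^2\le{\rm const}+2r_1^{-1}\|\phi\|^2 ,
\]
with a constant independent of $r_1$. Hence $\chi\in L^2$. The two kernels are therefore isomorphic under $G\times\mathbb Z_4$, and the reduction above applies unchanged. The Theorem is proved.

\section{CONCLUDING REMARKS}

The multiplet and its coupling have been obtained from the metric and one free spinor. No internal dependence was postulated, and no component of the spinor connection was adjusted. For chiral $W$, the space $K$ cannot be closed \cite{W83,AH70}. The Theorem shows that compactness in Witten's argument cannot be replaced by completeness, finite volume, bounded curvature and a mass gap, even when all four are imposed together.

The result has three limits.

First, as in \cite{M04}, the background is assumed. For non-Abelian $G$ and chiral $W$, a direct product with a space satisfying (i)--(iii) cannot solve the vacuum Einstein equations, with or without a cosmological constant. In fact $K$ would be an Einstein manifold. With positive Ricci curvature it would be compact, by Myers' theorem. Otherwise Bochner's identity, applied to bounded Killing fields on a complete manifold of finite volume, would make them parallel, and $G$ would be Abelian. Some source or warping is therefore necessary. We have not identified one, and we have not studied the stability of the background.

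Second, the restriction to zero modes is a low-energy reduction and not an exact truncation. The Pauli term in (\ref{D4}) still couples massless to massive modes.

Third, the analysis is classical. It applies to anomalous representations too, so anomaly cancellation remains a separate condition on $W$. Also, although the curvature is bounded, the tori in the cusps become arbitrarily small, and quantum effects there are beyond our treatment.

\end{document}
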